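\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Mul}{\mathsf{Mul}}
\newcommand{\Dig}{\mathsf{Dig}}
\newcommand{\Null}{\mathsf{Null}}
\newcommand{\NF}{\mathsf{N}}
\newcommand{\bsum}{\mathop{\boxplus}}
\DeclareMathOperator{\tr}{tr}

\title{Completeness of the Qudit ZH-Calculus:\\ Prime Powers and Beyond}
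\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete set of rewrite rules for the phase-free qudit ZH-calculus in every
prime-power dimension $d$, and prove that in these dimensions the calculus is universal for
matrices over $\Z[e^{2\pi i/d},1/d]$. Universality was known for prime $d$, and completeness
was open for every $d>2$. Two rules are needed on top of the familiar fusion, bialgebra and
cyclic rules: one says that a dit has a unique expansion into digits, and the other relates
two scalars. We also prove that the restriction on $d$ is sharp. If $d$ has two distinct prime
factors, then the calculus is not universal and no finite set of extra rules makes it complete.
Adjoining the $\ket0$-controlled $X$ gate removes both obstructions, giving a universal and
complete calculus in every dimension. The same method gives a complete set of rules for the
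ZH-calculus over any finite field.
\end{abstract}

\section{Introduction}

Two things are asked of a graphical calculus. It should be \emph{universal}, so that every
matrix of interest has a diagram, and it should be \emph{complete}, so that diagrams with the
same matrix can be rewritten into each other. The qubit ZH-calculus~\cite{BK} has both
properties. So does its phase-free fragment~\cite{BKMWW}, which describes Toffoli+Hadamard
circuits using a few rules without parameters.

For qudits, complete rules are known for the stabiliser fragment in odd prime
dimensions~\cite{BC}, and for versions of the ZXW-, ZX- and ZW-calculi with arbitrary complex
parameters~\cite{ZXW,PSW,dVV}. The latter results do not settle the question for a
parameter-free fragment, since a derivation between two diagrams of the fragment may pass
through diagrams outside it.

The qudit ZH-calculus was introduced by Roy, van de Wetering and Yeh~\cite{RWY}. Their main
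theorem is that for prime $d$ the phase-free calculus is universal for matrices over
$\Z[\omega]$, where $\omega=e^{2\pi i/d}$. They generalised the qubit rules and asked whether
these remain complete. De Beaudrap and East~\cite{dBE} gave sound rules in all dimensions for
H-boxes with general labels. Gao~\cite{Gao} replaced the ring $\Z_d$ by a finite field, which
gives a different calculus when $d$ is a proper prime power, and proved that calculus
universal. Most recently, Gao, Shaikh and Kissinger~\cite{GSK} found complete rules for its
classical part, which counts solutions of polynomial equations, extending Comfort's result for
qubits~\cite{Comfort}. They record that no complete set of rules is known for the qudit
ZH-calculus itself.

In this paper we determine for every $d\ge2$ whether the calculus is universal and whether
finitely many extra rules complete it. First, if $d$ is a prime power, it is universal and the
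rules of Figure~\ref{fig:rules} are complete. Second, for all other $d$ both answers are
negative. Third, with the $\ket0$-controlled $X$ gate as an extra generator both answers are
positive for every $d$. In particular, in any dimension, every equality between postselected
circuits of Hadamard and $\ket0$-controlled $X$ gates has a diagrammatic proof. We also obtain
complete rules for Gao's calculus.

Our normal form has the same shape as the one for qubits~\cite{BK,BKMWW}, with one factor for
each matrix entry. That this shape generalises to qudits was noted in~\cite{RWY,dBE}. The
difficulty is to reduce a diagram to it. We represent entries by \emph{controlled scalars},
added and multiplied as in the work of Jeandel, Perdrix and Vilmart~\cite{JPV}; rings of
controlled diagrams are also studied by Agnew, Yeh and Yeung~\cite{AYY}. Instead of building a
diagram for each number and checking arithmetic laws for these, we consider all controlled
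scalars that provably satisfy an exponential law. One change of variables shows that they form
a semiring, and that summing over a wire is addition in it. Fourier inversion then forces this
semiring to be a $\Z[\omega,1/d]$-algebra. Universality and completeness follow together, and
we assume neither from earlier work.

Section~\ref{sec:calculus} presents the calculus and its rules, and Section~\ref{sec:arith}
derives modular arithmetic from them. Section~\ref{sec:nf} reduces diagrams to normal form in
any calculus that can distinguish cases on a wire. We apply this to prime powers in
Section~\ref{sec:pp}, and treat the other dimensions in Section~\ref{sec:other}. Finite fields
and labelled H-boxes are covered in Appendix~\ref{app:variants}.

\section{The qudit ZH-calculus and its rules}\label{sec:calculus}

Fix $d\ge2$, and put $\omega=e^{2\pi i/d}$ and $R=\Z[\omega,1/d]$. A wire carries $\CC^d$, with
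basis indexed by $\Z_d$. Phase-free ZH-diagrams~\cite{RWY} are built from wires, swaps, cups,
caps and two families of generators. A \emph{Z-spider} with $n$ legs denotes
$\sum_x\ket{x}^{\otimes n}$, and an \emph{H-box} with $n$ legs denotes
\[
\frac1{\sqrt d}\sum_{x_1,\dots,x_n\in\Z_d}\omega^{x_1\cdots x_n}\ket{x_1\dots x_n}.
\]
Both are symmetric in their legs, and only the connectivity of a diagram matters. We may
therefore bend all inputs into outputs, and view the matrix $\sem f$ of a diagram with $n$ open
wires as a map $\Z_d^n\to\CC$. We always assume the two spider rules: (zs) Z-spiders joined by
one or more wires fuse, and (id) a Z-spider with two legs is a wire.

\subsection{Writing diagrams as terms}

Our diagrams grow with $d$, so we write them in an index notation in the style of
path-sums~\cite{Amy,Vilmart}. The \emph{terms} are
\[
f,g\ ::=\ \one\ \mid\ [x=y]\ \mid\ H(x_1,\dots,x_n)\ \mid\ fg\ \mid\ \textstyle\int_x f .
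\]
A term, together with a list of variables containing its free ones, describes a diagram. Draw a
Z-spider for each listed variable and each bound variable, and give each listed one an open
wire. For each factor $[x=y]$ join the spiders $x$ and $y$ by a wire. For each factor
$H(x_1,\dots,x_n)$ draw an H-box and join its legs to the spiders $x_1,\dots,x_n$. Then
$\sem{fg}$ is the entrywise product, $\sem\one$ is constantly $1$, and $\int_x$ sums over
$x\in\Z_d$. We borrow the integral sign from~\cite{dBE}, which keeps $\sum$ free for other uses.

Every diagram comes from a term, as one sees by placing a spider on each wire with (id). The
spider rules and connectivity give the following laws, which we use without comment. The
product is commutative and associative with unit $\one$, and $H$ is symmetric. Bound variables
can be renamed, integrals commute, and $\int_x fg=f\int_xg$ when $x$ is not free in $f$.
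Finally, for distinct variables $x,y$,
\[
[x=x]=\one,\qquad [x=y]=[y=x],\qquad [x=y]f(x)=[x=y]f(y),\qquad \textstyle\int_x[x=y]=\one .
\]
From now on, \emph{an equation between terms means that the diagrams can be rewritten into each
other}. We may multiply an equation by a term, integrate it, or identify two of its variables,
since each of these composes both sides with the same diagram.

\subsection{The rules}

We need the following derived generators:
\begin{align*}
s&:=\textstyle\int_{x,y}H(x,y), &
\Add(x,y;z)&:=s\textstyle\int_aH(x,a)H(y,a)\Hb(a,z),\\
r&:=\textstyle\int_{x,y}H(x,y)H(x)H(x), &
\Zero(z)&:=r\textstyle\int_a\Hb(a,z),\\
\Hb(x,y)&:=\textstyle\int_{a,b}H(x,a)H(a,b)H(b,y), &
\Mul(x_1,\dots,x_n;z)&:=\textstyle\int_aH(x_1,\dots,x_n,a)\Hb(a,z),
\end{align*}
and $\chi(x):=sH(x)$. The scalars $s$ and $r$ have values $\sqrt d$ and $1/\sqrt d$, the
diagram $\Hb$ is three Hadamards in a row, and $\chi(x)$ has value $\omega^x$. The terms on the
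right denote the graphs of $x+y$, $0$ and $x_1\cdots x_n$.

\begin{definition}\label{def:function}
A term $F(\vec x;z)$ is a \emph{function}, with inputs $\vec x$ and output $z$, if
\[
F(\vec x;z)F(\vec x;z')=F(\vec x;z)[z=z']\qquad\text{and}\qquad\textstyle\int_zF(\vec x;z)=\one .
\]
With several outputs $\vec z$ we use the same equations, reading $[\vec z=\vec z\,']$ as
$\prod_i[z_i=z_i']$.
\end{definition}

In pictures, $F$ can be pushed through a Z-spider that copies or discards its output. These are
the two basic cases of a bialgebra rule. We often omit the inputs and write $F(z)$. To
\emph{substitute} $F$ for a variable $z$ of a term $g$ is to form
\[
g(F):=\textstyle\int_zF(z)g(z).
\]
A variable $x$ is identified with the function $[x=z]$. We write $x+y$, $0$, $xy$ and $1$ for
$\Add$, $\Zero$, and $\Mul$ with two inputs and with none. By substitution, expressions such as
$[x^2+y=0]$ and $\chi(xy)$ now stand for definite diagrams. Inside brackets and arguments, sums
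and products always refer to $\Add$ and $\Mul$.

When $d=p^k$ with $p$ prime, we also define
\begin{equation}\label{eq:dig}
B(c):=[c^2=c],\qquad
\Dig(x;t_0,\dots,t_{k-1}):=\Big[x=\sum_{i<k}p^it_i\Big]\prod_{i<k}[t_i^p=t_i].
\end{equation}
The first has value $1$ on $\{0,1\}$ and $0$ elsewhere. For the second, let
$\mathcal T=\{t\in\Z_d:t^p=t\}$. By Hensel's lemma $\mathcal T$ has exactly one element in each
class modulo $p$. Hence each $a\in\Z_d$ is uniquely of the form $\sum_{i<k}p^ia_i$ with
$a_i\in\mathcal T$. The $a_i$ are the \emph{Teichm\"uller digits} of $a$, and $\Dig$ computes
them.

\begin{figure}[t]
\centering
\fbox{\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
(hs) & $\int_{a,b}H(\vec x,a)\Hb(a,b)H(b,\vec y)=H(\vec x,\vec y)$\\
(h4) & $\int_aH(x,a)\Hb(a,y)=[x=y]$\\
(ba1) & $\Add(x,y;z)$ and $\Zero(z)$ are functions\\
(ba2) & $\Mul(x,y;z)$ and $\Mul(\,;z)$ are functions\\
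(cy) & $\chi(x)^d=\one$\\
(sc) & $sr=\one$\\ \hline
(dg) & $\Dig(x;t_0,\dots,t_{k-1})$ is a function\\
(ga) & $\int_xH(x,x)=\one$ \hfill if $d\equiv1\pmod4$\\
     & $\int_xH(x,x)=\int_cB(c)\,\chi(\tfrac d4c)$ \qquad\hfill if $d\equiv0\pmod4$\\
     & $s\int_xH(x)=\int_xH(x)$ \hfill if $d\equiv2,3\pmod4$
\end{tabular}}
\caption{The rules, in addition to (zs) and (id). In (hs) the lists $\vec x,\vec y$ have any
length. The rules above the line, with (zs) and (id), are the \emph{basic rules} and hold for
every $d$. The two below the line complete the calculus when $d=p^k$.}
\label{fig:rules}
\end{figure}

The rules are shown in Figure~\ref{fig:rules}, and their soundness is checked in
Appendix~\ref{app:sound}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d$ be a prime power. The matrices of phase-free ZH-diagrams are exactly the matrices $M$
and $\sqrt d\,M$, where $M$ is a $d^m\times d^n$ matrix over $\Z[\omega,1/d]$. Two diagrams have
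the same matrix if and only if they are equal under the rules of Figure~\ref{fig:rules}.
\end{theorem}

\begin{remark}
The basic rules come from~\cite{RWY}. We have restricted them to the cases we need, absorbed
antipodes and scalars into $\Add$, $\Zero$ and $\Mul$, and included (h4) and (sc), which are
derived rules there. For prime $d$, rule (dg) amounts to the Frobenius identity $x^d=x$, listed
as a further sound rule in~\cite[App.~D]{RWY}. The ortho rule is not needed;
compare~\cite[Thm.~8.6]{BKMWW} for qubits. Rule (ga) evaluates a Gauss sum, or says that
$\sqrt d\cdot0=0$. Scalar rules of this kind are familiar from stabiliser calculi~\cite{BC}. In
Appendix~\ref{app:needed} we show that neither (dg) nor (ga) can be dropped, and that (ga) does
not follow from the rules of~\cite{RWY}.
\end{remark}

\section{Arithmetic from the basic rules}\label{sec:arith}

In this section $d$ is arbitrary and we use only the basic rules. We first check that functions
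can be handled as the notation suggests. This is the usual reasoning about copyable and
discardable morphisms~\cite{CW}, applied to polynomial constraints as in~\cite{Comfort,GSK}.

\begin{lemma}\label{lem:subst}
Let $F$ be a function. Substituting $F$ for $z$ preserves equations, commutes with products and
with integrals over other variables, and fixes terms in which $z$ is not free. It sends
functions to functions. Moreover $[F=w]=F(w)$.
\end{lemma}
\begin{proof}
Definition~\ref{def:function} gives $\int_{z,z'}F(z)F(z')g(z,z')=\int_zF(z)g(z,z)$. So it makes
no difference whether we substitute into several occurrences of $z$ separately or at once. In
particular $(gh)(F)=g(F)h(F)$. Terms without $z$ are fixed since $\int_zF(z)=\one$. The claims
about equations, integrals and $[F=w]$ are immediate, with bound variables renamed to avoid the
inputs of $F$. It follows that substitution into an input preserves both equations of
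Definition~\ref{def:function}.
\end{proof}

In particular, an unused variable can be removed from an equation by substituting $0$ for it,
so we need not keep track of the list of variables. We also obtain, for functions $F,G$,
\begin{equation}\label{eq:leibniz}
[F=F]=\one,\qquad[F=G]\,g(F)=[F=G]\,g(G),\qquad\textstyle\int_y[y=F]\,g(y)=g(F).
\end{equation}

A \emph{condition} is a product $P$ of brackets $[F=G]$ between functions. We say that $f=g$
\emph{given} $P$ if $Pf=Pg$. For functions, $F(z)=G(z)$ holds given $P$ if and only if
$P[F=G]=P$. Indeed, the former gives $P[F=G]=P[G=G]=P$, and the latter gives $P[F=z]=P[G=z]$
by~\eqref{eq:leibniz}. Each equation in $P$ holds given $P$, as brackets are idempotent
by~\eqref{eq:leibniz}. Equality given $P$ is also preserved when we substitute into any term.
We can therefore use the equations of $P$ as hypotheses in an ordinary calculation.

We say that $P$ \emph{entails} a condition $Q$ if every equation of $Q$ holds given $P$. Then
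$PQ=P$, so two conditions that entail each other are equal.

\begin{lemma}[Change of variables]\label{lem:cv}
Let $P(\vec y)$, $Q(\vec w)$ be conditions and $\vec F(\vec y)$, $\vec G(\vec w)$ lists of
functions, all of which may depend on further variables. Suppose that $P$ entails $Q(\vec F)$
and $\vec G(\vec F)=\vec y$, and that $Q$ entails $P(\vec G)$ and $\vec F(\vec G)=\vec w$. Then
for every term $g(\vec w)$ not involving $\vec y$,
\[
\textstyle\int_{\vec y}P\,g(\vec F)=\int_{\vec w}Q\,g(\vec w).
\]
\end{lemma}
\begin{proof}
The conditions $P[\vec w=\vec F]$ and $Q[\vec y=\vec G]$ entail each other, so they are equal.
Multiply both by $g(\vec w)$ and integrate over $\vec y$ and $\vec w$.
\end{proof}

\begin{proposition}\label{prop:ring}
The functions form a commutative $\Z_d$-algebra. Furthermore
\[
\chi(0)=\one,\qquad\chi(x+y)=\chi(x)\chi(y),\qquad H(x_1,\dots,x_n)=r\,\chi(x_1\cdots x_n).
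\]
\end{proposition}
\begin{proof}
Functions are closed under the operations by (ba1), (ba2) and Lemma~\ref{lem:subst}. Unfolding
the definitions and applying (hs) and (h4) gives
\begin{equation}\label{eq:H}
\begin{aligned}
H(xy,\vec w)&=H(x,y,\vec w),&\qquad H(1,\vec w)&=H(\vec w),\\
H(x+y,a)&=sH(x,a)H(y,a),& H(0,a)&=r .
\end{aligned}
\end{equation}
By (h4) we also have $F(z)=\int_aH(F,a)\Hb(a,z)$. To prove $F=G$ it hence suffices to prove
$H(F,a)=H(G,a)$ for a fresh variable $a$. With this test, \eqref{eq:H} and (sc) show at once
that both operations are associative, commutative and unital. Distributivity follows from
\[
H((x+y)z,a)=H(x+y,za)=sH(x,za)H(y,za)=sH(xz,a)H(yz,a)=H(xz+yz,a).
\]
For the sum of $d$ copies of $x$, rule (cy) gives
\[
H(x+\dots+x,a)=s^{d-1}H(x,a)^d=r\,\chi(xa)^d=r=H(0,a).
\]
So this sum is $0$, which also provides additive inverses. The three stated equations follow
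from~\eqref{eq:H} and (sc), substituting $1$ for $a$ in the first two.
\end{proof}

\begin{lemma}[Fourier inversion]\label{lem:fourier}
$\int_a\chi(xa)=s^2[x=0]$.
\end{lemma}
\begin{proof}
Call the left-hand side $\kappa(x)$. The change of variables $a\mapsto a+b$ gives
$\kappa(x)=\kappa(x)\chi(xb)$. Multiplying by $r$, we get $\kappa(x)H(0,b)=\kappa(x)H(x,b)$.
Now multiply by $\Hb(b,z)$ and integrate over $b$ to find $\kappa(x)[0=z]=\kappa(x)[x=z]$.
Identifying $z$ with $x$ gives
\[
\kappa(x)=\kappa(x)[x=0]=\kappa(0)[x=0].
\]
Integrating over $x$ shows that $\kappa(0)=\int_x\kappa(x)=s\int_{x,a}H(x,a)=s^2$.
\end{proof}

\section{Normal forms from case distinction}\label{sec:nf}

The basic rules do not express that a wire takes one of exactly $d$ values. In this section we
state that property in a form suited to rewriting, and show that together with (ga) it gives
completeness. We fix any sound set of rules containing the basic ones. The calculus may have
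extra generators, which we treat as extra atomic terms.

Suppose we are given a condition $B(c)$ in one variable. We call $c$ a \emph{bit} when $B(c)$
holds. Bits are \emph{disjoint} if their pairwise products are $0$, and disjoint bits with sum
$c$ form a \emph{partition of $c$}. The latter is expressed by the condition
\[
W(c;c_1,\dots,c_n):=\Big[c=\sum_ic_i\Big]\prod_iB(c_i)\prod_{i<j}[c_ic_j=0].
\]

\begin{definition}\label{def:case}
A \emph{case distinction} consists of a condition $B$, whose value is the indicator of
$\{0,1\}$, and functions $e_a(x)$ for $a\in\Z_d$, such that the following are derivable.
\begin{enumerate}[label=(C\arabic*)]
\item $0$ is a bit. Given that $c,c'$ are bits, $c^2=c$ and both $1-c$ and $cc'$ are bits.
\item The $e_a(x)$ form a partition of $1$, and $x=\sum_aa\,e_a(x)$.
\item Given that $(c_a)_{a\in\Z_d}$ is a partition of $1$, we have $e_b(\sum_aac_a)=c_b$ for
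all $b$.
\end{enumerate}
\end{definition}

Thus a dit is provably interchangeable with its one-hot encoding. By soundness and (C2), the
function $e_a$ takes the value $1$ at $a$ and $0$ elsewhere. A sum of disjoint bits is a bit,
since $c+c'=1-(1-c)(1-c')$ when $cc'=0$. For the rest of the section we fix a case distinction.

\subsection{The ring of weights}

For terms $u_1(c),\dots,u_n(c)$ in one variable, with $n\ge0$, define
\[
\Big(\bsum_{i}u_i\Big)(c):=\int_{c_1,\dots,c_n}W(c;c_1,\dots,c_n)\prod_iu_i(c_i).
\]
This sends the bit $c$ to one of the $u_i$ in all possible ways. The next lemma, which drives
the whole proof, says that doing so for several disjoint bits at once takes only one choice.

\begin{lemma}\label{lem:refine}
Let $u_{ji}$ be finitely many terms in one variable. Given that the $g_j$ are disjoint bits,
with sum $g$,
\begin{equation}\label{eq:refine}
\prod_j\Big(\bsum_iu_{ji}\Big)(g_j)=\int_{\vec c}W(g;\vec c\,)\prod_{j,i}u_{ji}(g_jc_i).
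\end{equation}
If the second index ranges over $b\in\Z_d$, then given that the $g_j$ form a partition of $1$,
\begin{equation}\label{eq:sum}
\prod_j\Big(\bsum_bu_{jb}\Big)(g_j)=\int_y\prod_{j,b}u_{jb}\big(g_je_b(y)\big).
\end{equation}
\end{lemma}
\begin{proof}
The left-hand side of~\eqref{eq:refine} integrates $\prod_{j,i}u_{ji}(c_{ji})$ over variables
$c_{ji}$, under the condition that $(c_{ji})_i$ is a partition of $g_j$ for each $j$. We apply
Lemma~\ref{lem:cv}, including the hypothesis on the $g_j$ in both conditions, with
\[
c_{ji}=g_jc_i\qquad\text{and}\qquad c_i=\sum_jc_{ji}.
\]
Suppose $(c_i)$ is a partition of $g$. For fixed $j$ the $g_jc_i$ are disjoint bits with sum
$g_jg=g_j$, and for fixed $i$ we have $\sum_jg_jc_i=gc_i=c_i$. Conversely, suppose each
$(c_{ji})_i$ is a partition of $g_j$. Then $c_{ji}=g_jc_{ji}$, so all the $c_{ji}$ are pairwise
disjoint. Hence the sums $\sum_jc_{ji}$ form a partition of $g$, and
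$g_j\sum_{j'}c_{j'i}=c_{ji}$. This proves~\eqref{eq:refine}.

For~\eqref{eq:sum}, take $g=1$ and change variables by $c_b=e_b(y)$ and $y=\sum_bbc_b$. The
hypotheses of Lemma~\ref{lem:cv} are now exactly (C2) and (C3).
\end{proof}

\begin{definition}
A \emph{weight} is a term $u(c)$ in one variable such that $u(0)=\one$, and
$u(c+c')=u(c)u(c')$ given that $c,c'$ are disjoint bits. We identify two weights if they are
equal given $B(c)$, and write $S$ for the resulting set.
\end{definition}

If $F$ is a bit, then $u(F)$ depends only on the class of $u$ in $S$.

\begin{proposition}\label{prop:semiring}
With the product of terms and the sum $\boxplus$, the set $S$ is a commutative semiring. Its
unit is $\one$ and its zero is $[c=0]$. The map $u\mapsto\sem u(1)$ is a homomorphism $S\to\CC$.
\end{proposition}
\begin{proof}
Clearly $\one$ is a weight, as is a product of weights. Let $u_1,\dots,u_n$ be weights and
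$u=\bsum_iu_i$. The conditions $W(0;\vec c\,)$ and $\prod_i[c_i=0]$ entail each other, so
$u(0)=\one$. For disjoint bits $g_1,g_2$ with sum $g$, equation~\eqref{eq:refine} gives
\[
u(g_1)u(g_2)=\int_{\vec c}W(g;\vec c\,)\prod_iu_i(g_1c_i)u_i(g_2c_i)
=\int_{\vec c}W(g;\vec c\,)\prod_iu_i(gc_i)=u(g).
\]
So $u$ is a weight. Its class depends only on those of the $u_i$, since $W$ entails each
$B(c_i)$.

The $n$-ary sum is symmetric in its arguments. It is $[c=0]$ for $n=0$, and has the class of
$u_1$ for $n=1$. The conditions
\[
W(c;b,c_{n+1})\,W(b;c_1,\dots,c_n)\qquad\text{and}\qquad
W(c;c_1,\dots,c_{n+1})\,[b=c_1+\dots+c_n]
\]
entail each other. Integrating out $b$ shows that
$(\bsum_{i\le n}u_i)\boxplus u_{n+1}=\bsum_{i\le n+1}u_i$. Hence $\boxplus$ is a commutative
monoid operation whose iterates are the $n$-ary sums. For a weight $v$ we have
$v(c)=\prod_iv(c_i)$ given $W(c;\vec c\,)$, and so $v\,(\bsum_iu_i)=\bsum_i(vu_i)$ for all
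$n\ge0$.

Finally, the partitions of $1$ in $\Z_d$ are the tuples with a single $1$ and all other entries
$0$. As $\sem{u_i}(0)=1$, this gives $\sem u(1)=\sum_i\sem{u_i}(1)$. Products are clearly
preserved.
\end{proof}

By Proposition~\ref{prop:ring}, $\Omega(c):=\chi(c)$ is a weight, and $\Omega^d=\one$ by (cy).

\begin{proposition}\label{prop:hat}
The semiring $S$ is a ring, and there is a ring homomorphism $R\to S$, written
$\rho\mapsto\widehat\rho$, with $\widehat\omega=\Omega$. It satisfies
$\sem{\widehat\rho\,}(1)=\rho$ and $\widehat d(1)=s^2$.
\end{proposition}
\begin{proof}
For $a\in\Z_d$ let $G_a:=\bsum_{b\in\Z_d}\Omega^{ab}$, so that $G_0$ is the element $d$ of $S$.
Given $B(c)$, apply~\eqref{eq:sum} to the partition $(c,1-c)$, with $u_{1b}=\Omega^{ab}$ and
$u_{2b}=\one$. By (C2) and Lemma~\ref{lem:fourier},
\[
G_a(c)\,G_0(1-c)=\int_y\prod_b\chi\big(abc\,e_b(y)\big)=\int_y\chi(acy)=s^2[ac=0].
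\]
Writing $v(c):=r^2G_0(1-c)$, this says
\begin{equation}\label{eq:G}
G_a(c)\,v(c)=[ac=0]\qquad\text{given }B(c).
\end{equation}

First take $a=0$. Then $G_0(c)v(c)=\one$ for bits $c$, so $v(0)=\one$. For disjoint bits
$c,c'$, both $v(c+c')$ and $v(c)v(c')$ are inverse to $G_0(c+c')=G_0(c)G_0(c')$, so they are
equal. Thus $v$ is a weight, and $d$ is invertible in $S$. Setting $c=1$ gives $G_0(1)=s^2$.

Now take $a\ne0$. Applying (C3) to the partition with $c_a=c$, $c_0=1-c$ and all other parts
$0$ gives $e_a(ac)=c$ for bits $c$, and in particular $e_a(0)=0$. So $[ac=0]=[c=0]$ given
$B(c)$. By~\eqref{eq:G} we have $G_av=0$ in $S$, and hence $G_a=0$. Since $\one$ is one of the
summands of $G_1=0$, it has an additive inverse, and $S$ is a ring.

Let $m<d$ be a divisor of $d$. Modulo the ideal generated by $\Omega^m-1$ we have
$0=G_m\equiv d$. As $d$ is a unit, so is $\Omega^m-1$, and so is its factor $\Phi_m(\Omega)$,
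where $\Phi_m$ is the $m$th cyclotomic polynomial. But
$\prod_{m\mid d}\Phi_m(\Omega)=\Omega^d-1=0$, so $\Phi_d(\Omega)=0$. This gives a homomorphism
from $R\cong\Z[1/d][T]/(\Phi_d)$ to $S$. Its composite with $u\mapsto\sem u(1)$ fixes $\omega$,
and is therefore the inclusion $R\subset\CC$.
\end{proof}

\subsection{Reducing diagrams to normal form}

For $\vec a\in\Z_d^n$ let $e_{\vec a}(\vec x)$ be the function
$e_{a_1}(x_1)\cdots e_{a_n}(x_n)$. By (C1) and (C2) these form a partition of $1$, and
$x_ie_{\vec a}(\vec x)=a_ie_{\vec a}(\vec x)$. For $M\colon\Z_d^n\to R$ define
\[
\NF_M(\vec x):=\prod_{\vec a\in\Z_d^n}\widehat{M(\vec a)}\big(e_{\vec a}(\vec x)\big).
\]
Up to rewriting, this diagram depends only on $M$. At the point $\vec a$, the factor indexed by
$\vec a$ has value $M(\vec a)$ and all others have value $1$. Hence $\sem{\NF_M}=M$. A
\emph{normal form} is a term $\NF_M$ or $s\,\NF_M$.

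\begin{proposition}\label{prop:nf}
The terms that equal a normal form are closed under products and integrals. They include
$\one$, $[x=y]$ and $H(x_1,\dots,x_n)$, and hence all phase-free ZH-diagrams.
\end{proposition}
\begin{proof}
We have $\NF_M\NF_{M'}=\NF_{MM'}$, where $MM'$ is the entrywise product. If $M$ is constant
with value $\rho$, then $\NF_M=\widehat\rho(1)$ because $\widehat\rho$ is a weight. So $\one$,
$s^2$ and $r^2$ equal $\NF_M$ for the constants $1$, $d$ and $1/d$. This gives closure under
products, and a normal form for $r=sr^2$.

For integrals, apply~\eqref{eq:sum} to the partition $(e_{\vec a}(\vec x))_{\vec a}$. Since
$\rho\mapsto\widehat\rho$ is additive,
\[
\int_y\NF_M(\vec x,y)
=\prod_{\vec a}\Big(\bsum_b\widehat{M(\vec a,b)}\Big)\big(e_{\vec a}(\vec x)\big)
=\NF_{M'}(\vec x),\qquad\text{where } M'(\vec a)=\sum_bM(\vec a,b).
\]

Next let $F$ be a polynomial over $\Z_d$ in the $x_i$ and the $e_b(x_i)$, and let
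$F_{\vec a}\in\Z_d$ be its value at $\vec a$. Then $Fe_{\vec a}=F_{\vec a}e_{\vec a}$, so
$F=\sum_{\vec a}F_{\vec a}e_{\vec a}$. Therefore
\begin{equation}\label{eq:chiNF}
\chi(F)=\prod_{\vec a}\Omega^{F_{\vec a}}\big(e_{\vec a}(\vec x)\big),
\end{equation}
which is a normal form. This covers $H(x_1,\dots,x_n)=r\chi(x_1\cdots x_n)$, and by
Lemma~\ref{lem:fourier} also $[x=y]=r^2\int_a\chi((x-y)a)$.
\end{proof}

It remains to compare the two kinds of normal form. This is the only use of (ga).

\begin{theorem}\label{thm:general}
Let $d\ge2$. Consider a sound set of rules that contains the basic rules, admits a case
distinction $(B,e_a)$, and contains (ga) for this $B$. Suppose that any extra generators equal
normal forms. Then the rules are complete, and the matrices of diagrams are exactly the $M$ and
$\sqrt d\,M$ with $M$ over $R$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:nf} every diagram equals a normal form. Since $\sem{\NF_M}=M$, the
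description of the matrices follows.

Suppose $d\equiv0,1\pmod4$, and let $\gamma=\sum_x\omega^{x^2}\in R$. By~\eqref{eq:chiNF} and
the formula for integrals, $s\int_xH(x,x)=\int_x\chi(x^2)=\widehat\gamma(1)$. If $d\equiv1$,
then (ga) gives $s=\widehat\gamma(1)$. If $d\equiv0$, then $i=\omega^{d/4}$, and the right-hand
side of (ga) is $(\one\boxplus\Omega^{d/4})(1)=\widehat{(1+i)}(1)$. Here $1+i$ divides $2$, so
it is a unit of $R$. In both cases we find $s=\widehat\rho(1)$ for some $\rho\in R$. Hence every
diagram $f$ equals some $\NF_M$, and by soundness $M=\sem f$. This proves completeness.

Suppose $d\equiv2,3\pmod4$. Then $\sqrt d\notin\Q(\omega)$. Indeed, the prime $2$ ramifies in
$\Q(\sqrt d)$, but not in $\Q(\omega)$, which is generated by a root of unity of odd order. So
two normal forms with the same matrix either coincide, or are $\NF_0$ and $s\,\NF_0$. By
Lemma~\ref{lem:fourier},
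\[
\NF_0=\widehat0(1)=[1=0]=r^2\textstyle\int_a\chi(a)=r\int_aH(a),
\]
and so (ga) gives $s\,\NF_0=\NF_0$.
\end{proof}

\section{Completeness in prime-power dimensions}\label{sec:pp}

Let $d=p^k$. For $k>1$ no polynomial over $\Z_d$ tests whether a dit is zero, because
polynomials preserve congruence modulo $p$. The polynomial encoding of~\cite{RWY} is therefore
not available. Polynomials in the \emph{digits} of a dit, however, do suffice.

\begin{proposition}\label{prop:digits}
The basic rules and (dg) admit a case distinction with $B(c)=[c^2=c]$.
\end{proposition}
\begin{proof}
Property (C1) holds for the idempotents of any commutative ring. Define
\[
D_i(x;z):=\textstyle\int_{\vec t}\Dig(x;\vec t\,)[t_i=z]\qquad(0\le i<k).
\]
By (dg), several copies of $\Dig$ with the same input merge into one copy with shared outputs.
It follows that each $D_i$ is a function, and that $\Dig(x;\vec t\,)=\prod_i[t_i=D_i(x)]$.
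Substituting $D_i(x)$ for $t_i$ turns the right-hand side into $\one$. So the equations
in~\eqref{eq:dig} hold for these functions:
\begin{equation}\label{eq:digits}
D_i(x)^p=D_i(x),\qquad x=\sum_ip^iD_i(x).
\end{equation}

Distinct elements of $\mathcal T$ differ by a unit of $\Z_d$. Hence
$T^p-T=\prod_{\tau\in\mathcal T}(T-\tau)$, and evaluation at $\mathcal T$ is an isomorphism
$\Z_d[T]/(T^p-T)\cong\Z_d^{\,p}$. In this quotient the Lagrange polynomials
\[
\ell_\tau(T)=\prod_{\sigma\in\mathcal T\setminus\{\tau\}}\frac{T-\sigma}{\tau-\sigma}
\]
are pairwise orthogonal idempotents with sum $1$, and $T\ell_\tau=\tau\ell_\tau$. For
$a\in\Z_d$ with digits $a_0,\dots,a_{k-1}$, put
\[
e_a(x):=\ell_{a_0}\big(D_0(x)\big)\cdots\ell_{a_{k-1}}\big(D_{k-1}(x)\big).
\]
As $a$ runs over $\Z_d$, its digits run over $\mathcal T^k$. So by~\eqref{eq:digits} the
$e_a(x)$ form a partition of $1$, and $x\,e_a(x)=\sum_ip^ia_i\,e_a(x)=a\,e_a(x)$. Summing over
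$a$ gives (C2).

For (C3), work given that $(c_a)$ is a partition of $1$. Put $y=\sum_aac_a$ and
$E_i=\sum_aa_ic_a$. Ring operations on linear combinations of the $c_a$ act on each coefficient
separately. Thus $E_i^p=E_i$ and $y=\sum_ip^iE_i$, which means that the condition
$\Dig(y;\vec E)$ holds. This condition equals $\prod_i[E_i=D_i(y)]$, so $D_i(y)=E_i$ for all
$i$. Therefore
\[
e_b(y)=\prod_i\ell_{b_i}(E_i)=\sum_a\Big(\prod_i\ell_{b_i}(a_i)\Big)c_a=c_b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rules are sound by Appendix~\ref{app:sound}, and admit a case distinction by
Proposition~\ref{prop:digits}. There are no extra generators, so Theorem~\ref{thm:general}
applies.
\end{proof}

\section{The remaining dimensions}\label{sec:other}

\subsection{Two obstructions}

Suppose that $d$ is not a prime power, and write $d=d_1d_2$ with $d_1,d_2>1$ coprime and $d_1$
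a prime power. The Chinese remainder theorem gives $\Z_d\cong\Z_{d_1}\times\Z_{d_2}$, and so
$\CC^d\cong\CC^{d_1}\otimes\CC^{d_2}$. Let $\varepsilon_1,\varepsilon_2\in\Z_d$ correspond to
$(1,0)$ and $(0,1)$. Then $\omega_j=\omega^{\varepsilon_j}$ is a primitive $d_j$th root of
unity, and $\omega^x=\omega_1^{x_1}\omega_2^{x_2}$ for $x=(x_1,x_2)$.

Let $\sem\cdot_j$ interpret diagrams in dimension $d_j$ using the root $\omega_j$. It is well
known that the Fourier transform splits as a tensor product in this way. By the formulas above,
so do all H-boxes, Z-spiders and wires. Hence every diagram satisfies
\begin{equation}\label{eq:crt}
\sem f=\sem f_1\otimes\sem f_2 .
\end{equation}

The fusion rules are infinite families, so we should say what a finite extension is. Call a
rule \emph{split} if it is sound for both $\sem\cdot_1$ and $\sem\cdot_2$. The spider, H-box
fusion and bialgebra rules are split in all arities, as they hold in every dimension and for
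every primitive root.

\begin{theorem}\label{thm:no}
Suppose that $d$ is not a prime power. Then no phase-free ZH-diagram represents a nonzero
multiple of $\ket0+\ket1$. Moreover, every sound and complete set of rules contains infinitely
many rules that are not split.
\end{theorem}
\begin{proof}
The state $\ket0+\ket1$ corresponds to $\ket0\otimes\ket0+\ket1\otimes\ket1$. This is not a
product state, so the first claim follows from~\eqref{eq:crt}.

Take a sound set of rules of which only finitely many are not split. Let $f=g$ be one of the
rules, with $\sem f\ne0$. By~\eqref{eq:crt} there is a unique $\lambda\in\CC^\times$ with
$\sem f_1=\lambda\sem g_1$, and $\lambda=1$ if the rule is split. These numbers hence generate a
finitely generated subgroup $\Gamma\subset\CC^\times$. A derivation between diagrams with
nonzero matrix never uses a rule with zero matrix. Each of its steps therefore multiplies
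$\sem\cdot_1$ by an element of $\Gamma$.

For $n\ge1$ and an idempotent $\varepsilon\in\Z_d$, consider the closed diagram
\[
C_{n,\varepsilon}:=\int_{c_1,\dots,c_n}\Big[\varepsilon=\sum_ic_i\Big]
\prod_i[c_i^2=c_i]\prod_{i<j}[c_ic_j=0].
\]
In each of our interpretations it counts the solutions of its equations. Modulo a prime power
the only idempotents are $0$ and $1$, so there are $n$ solutions if $\varepsilon\equiv1$, and
one if $\varepsilon\equiv0$. Let $\eta$ be the idempotent that is $1$ modulo one maximal
prime-power factor of $d_2$, and $0$ modulo the rest of $d$. Then
\[
\sem{C_{n,\varepsilon_1}}=n=\sem{C_{n,\eta}},\qquad\text{but}\qquad
\sem{C_{n,\varepsilon_1}}_1=n,\quad\sem{C_{n,\eta}}_1=1.
\]
If the rules were complete, $\Gamma$ would contain every $n\ge1$, and so the multiplicative
group $\Q_{>0}$. This is impossible, because $\Q_{>0}$ is not finitely generated, whereas every
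subgroup of a finitely generated abelian group is.
\end{proof}

\subsection{Adjoining the \texorpdfstring{$\ket0$}{|0>}-controlled
\texorpdfstring{$X$}{X} gate}

Both obstructions arise because no generator couples the prime factors of $d$. The
$\ket0$-controlled $X$ gate studied in~\cite{RWY} does couple them. It acts as
$\ket{x,y}\mapsto\ket{x,y+\nu(x)}$, where $\nu(0)=1$ and $\nu(x)=0$ otherwise.

It is convenient to adjoin the map $\ket x\mapsto\ket{\nu(x)}$ instead, as a generator
$\Null(x;z)$. This is equivalent. The gate is built from $\Null$, $\Add$ and a Z-spider, and
$\Null$ is recovered from the gate by preparing the target in $\ket0$ and ending the control in
a one-legged Z-spider. We write $\nu(x)$ for $\Null$ when it is substituted, and impose the
following rules.
\begin{enumerate}[label=(n\arabic*)]
\item $\Null(x;z)$ is a function.
\item $\nu(0)=1$, and $\nu(a)=0$ for each nonzero constant $a\in\Z_d$.
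\item $x\,\nu(x)=0$.
\item $\sum_{a\in\Z_d}\nu(x-a)=1$.
\item $\nu\big(cx+(1-c)y\big)=c\,\nu(x)+(1-c)\,\nu(y)$, where $c$ stands for $\nu(u)$.
\end{enumerate}
These are sound by inspection, the last because $c$ only takes the values $0$ and $1$. We now
take $B(c):=[\nu(c)=1-c]$, whose value is the indicator of $\{0,1\}$ for every $d$.

\begin{theorem}\label{thm:all}
For every $d\ge2$, the phase-free ZH-calculus with $\Null$ adjoined represents exactly the
matrices $M$ and $\sqrt d\,M$ with $M$ over $\Z[\omega,1/d]$. The basic rules, (ga) and
(n1)--(n5) are sound and complete for it.
\end{theorem}
\begin{proof}
We show that $B$ and $e_a(x):=\nu(x-a)$ form a case distinction. Taking $x=1$ and $y=0$ in (n5)
gives $\nu(\nu(u))=1-\nu(u)$, so $\nu(u)$ is always a bit. Conversely, a bit $c$ satisfies
$c=1-\nu(c)=\nu(\nu(c))$. Thus (n5) holds for every bit $c$, and with $y=0$ it reads
\begin{equation}\label{eq:nu}
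\nu(cx)=c\,\nu(x)+1-c .
\end{equation}

The constant $0$ is a bit by (n2). If $c$ is a bit, then so is $1-c=\nu(c)$, and $c(1-c)=0$ by
(n3). If $c'$ is another bit, then~\eqref{eq:nu} gives $\nu(cc')=1-cc'$. This proves (C1).

Multiplying~\eqref{eq:nu} by $c$ gives $c\,\nu(cx)=c\,\nu(x)$. So for a bit $c$,
\begin{equation}\label{eq:local}
cx=cx'\quad\text{entails}\quad c\,\nu(x)=c\,\nu(x').
\end{equation}
By (n3) we have $x\,e_a(x)=a\,e_a(x)$. Then~\eqref{eq:local} and (n2) give
$e_a(x)e_b(x)=e_a(x)\,\nu(a-b)=0$ for $a\ne b$. Together with (n4) this proves (C2). If $(c_a)$
is a partition of $1$ and $y=\sum_aac_a$, then $c_ay=c_aa$, so $c_ae_b(y)=c_a\nu(a-b)$
by~\eqref{eq:local}. Summing over $a$ proves (C3).

Finally, $\Null(x;z)=r^2\int_a\chi\big((z-e_0(x))a\big)$ by Lemma~\ref{lem:fourier}, and this
equals a normal form by~\eqref{eq:chiNF} and Proposition~\ref{prop:nf}. So
Theorem~\ref{thm:general} applies.
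\end{proof}

\section{Conclusion}

We have shown that the phase-free qudit ZH-calculus is universal exactly when $d$ is a prime
power, and that these are also exactly the dimensions in which finitely many extra rules make
it complete. For prime $d$ the extra rules are the Frobenius identity and one equation between
scalars. With the $\ket0$-controlled $X$ gate adjoined, universality and completeness hold in
all dimensions.

Some questions remain. We have not determined whether the basic rules are independent, or
whether (n1)--(n5) can be shortened. Our derivations pass through diagrams that are not
circuits, so they do not give complete relations for unitary circuits of Hadamard and
$\ket0$-controlled $X$ gates. It would also be interesting to have an explicit infinite
axiomatisation in the dimensions of Theorem~\ref{thm:no}, for which the equations
$C_{n,\varepsilon_1}=C_{n,\eta}$ are a natural starting point.

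\begin{thebibliography}{99}
\bibitem{AYY} E.~Agnew, L.~Yeh and R.~Yeung. Algebraic structure of quantum controlled states
and operators. arXiv:2603.13454, 2026.
\bibitem{Amy} M.~Amy. Towards large-scale functional verification of universal quantum
circuits. \emph{EPTCS} 287, 2019.
\bibitem{BK} M.~Backens and A.~Kissinger. ZH: A complete graphical calculus for quantum
computations involving classical non-linearity. \emph{EPTCS} 287:23--42, 2019.
\bibitem{BKMWW} M.~Backens, A.~Kissinger, H.~Miller-Bakewell, J.~van de Wetering and S.~Wolffs.
Completeness of the ZH-calculus. \emph{Compositionality} 5(5), 2023.
\bibitem{dBE} N.~de Beaudrap and R.~D.~P.~East. Simple qudit ZX and ZH calculi, via integrals.
\emph{MFCS 2024}. arXiv:2304.03310.
\bibitem{BEW} B.~C.~Berndt, R.~J.~Evans and K.~S.~Williams. \emph{Gauss and Jacobi Sums}.
Wiley, 1998.
\bibitem{BC} R.~I.~Booth and T.~Carette. Complete ZX-calculi for the stabiliser fragment in odd
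prime dimensions. \emph{MFCS 2022}, 24:1--24:15.
\bibitem{CW} A.~Carboni and R.~F.~C.~Walters. Cartesian bicategories I. \emph{J.~Pure Appl.\
Algebra} 49:11--32, 1987.
\bibitem{Comfort} C.~Comfort. The ZX\&-calculus: A complete graphical calculus for classical
circuits using spiders. \emph{QPL 2020}.
\bibitem{Gao} D.~Gao. The qudit ZH calculus for arbitrary finite fields: Universality and
application. arXiv:2406.02219, 2024.
\bibitem{GSK} D.~Gao, R.~A.~Shaikh and A.~Kissinger. Graphical algebraic geometry: From ideals
and varieties to quantum calculi. arXiv:2605.13993, 2026.
\bibitem{JPV} E.~Jeandel, S.~Perdrix and R.~Vilmart. A generic normal form for ZX-diagrams and
application to the rational angle completeness. arXiv:1805.05296, 2018.
\bibitem{PSW} B.~Po\'or, R.~A.~Shaikh and Q.~Wang. ZX-calculus is complete for
finite-dimensional Hilbert spaces. arXiv:2405.10896, 2024.
\bibitem{ZXW} B.~Po\'or, Q.~Wang, R.~A.~Shaikh, L.~Yeh, R.~Yeung and B.~Coecke. Completeness
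for arbitrary finite dimensions of ZXW-calculus, a unifying calculus. arXiv:2302.12135, 2023.
\bibitem{RWY} P.~Roy, J.~van de Wetering and L.~Yeh. The qudit ZH-calculus: Generalised
Toffoli+Hadamard and universality. \emph{EPTCS} 384:142--170, 2023. arXiv:2307.10095.
\bibitem{Vilmart} R.~Vilmart. Completeness of sum-over-paths for Toffoli-Hadamard and the
dyadic fragments of quantum computation. \emph{CSL 2023}.
\bibitem{dVV} M.~de Visme and R.~Vilmart. Minimality in finite-dimensional ZW-calculi.
\emph{CSL 2025}. arXiv:2401.16225.
\end{thebibliography}

\appendix

\section{Soundness of the rewrite rules}\label{app:sound}

We check the basic rules in a generality that covers all interpretations used in this paper.
Let $A$ be a finite commutative ring with $N$ elements. Let $\psi$ be an additive character of
$A$ such that $\sum_a\psi(xa)=0$ for all $x\ne0$. Index the basis of a wire by $A$, and give
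$H(x_1,\dots,x_n)$ the value $\psi(x_1\cdots x_n)/\sqrt N$. The standard interpretation has
$A=\Z_d$ and $\psi(x)=\omega^x$.

Summing over $y$ in the definitions of $s$ and $r$ forces $x=0$, so $\sem s=\sqrt N$ and
$\sem r=1/\sqrt N$. This gives (sc) and $\sem\chi=\psi$, and hence (cy) whenever $d=0$ in $A$.
Summing over $a$ in $\Hb(x,y)$ forces $b=-x$, so its value is $\psi(-xy)/\sqrt N$. This gives
(h4). The terms $\Add$, $\Zero$ and $\Mul$ then have value $\frac1N\sum_a\psi(a(w-z))$, where
$w$ is $x+y$, $0$ and $x_1\cdots x_n$ respectively. So each is the graph of the intended map,
which gives (ba1) and (ba2). The left-hand side of (hs) is $\int_b\Mul(\vec x;b)H(b,\vec y)$,
so (hs) follows too.

In the standard interpretation, (dg) holds because Teichm\"uller digits exist and are unique.
For (ga) we use Gauss's evaluation~\cite[Ch.~1]{BEW}: the sum $\sum_{x\in\Z_d}e^{2\pi ix^2/d}$
equals $\sqrt d$ if $d\equiv1\pmod4$, and $(1+i)\sqrt d$ if $d\equiv0\pmod4$. The two sides of
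(ga) are thus both $1$ in the first case and both $1+i$ in the second. In the remaining case
both sides are $0$.

\section{Necessity of the two extra rules}\label{app:needed}

\begin{proposition}
For every prime power $d$, neither (ga) nor (dg) follows from the other rules of
Figure~\ref{fig:rules}.
\end{proposition}
\begin{proof}
The terms $s$, $r$ and $\Hb$ contain an odd number of H-boxes, while $\chi$, $\Add$, $\Zero$
and $\Mul$ contain an even number. It follows that (ga) changes the parity of the number of
H-boxes, and that every other rule preserves it.

For (dg), use the interpretation of Appendix~\ref{app:sound} with $A=\Z_d[T]/(T^2)$ and
$\psi(a+bT)=\omega^b$. The basic rules hold. The value of $\int_xH(x,x)$ is
$\frac1d\sum_{a,b}\omega^{2ab}$, which is $1$ for odd $d$ and $2$ for even $d$. The only
idempotents of $A$ are $0$ and $1$, so for $4\mid d$ the right-hand side of (ga) is
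$\psi(0)+\psi(d/4)=2$. Also $\int_xH(x)$ has value $0$. Thus (ga) holds in all cases. But
$(a+bT)^p=a+bT$ implies $b(1-pa^{p-1})=0$, and so $b=0$. The element $T$ therefore has no
expansion into digits, and (dg) fails.
\end{proof}

\begin{remark}
For prime $d$, rule (ga) does not follow from the rules of~\cite{RWY} either, even with ortho
and the Frobenius identity included. A diagram with $h$ H-boxes has entries in
$d^{-h/2}\Z[\omega]$. If $d\equiv2,3\pmod4$, then $\sqrt d\notin\Q(\omega)$, so a sound rule
with nonzero matrix preserves the parity of $h$. All the rules of~\cite{RWY} are of this kind.
If $d\equiv1\pmod4$, replace $\omega$ by $\omega^a$ for a quadratic non-residue $a$. Those rules
stay sound~\cite[Rem.~3.1]{RWY}, but the value of $\int_xH(x,x)$ becomes $-1$. The issue comes
from the factor $1/\sqrt d$ in the H-box, and does not arise in the qubit calculus
of~\cite{BKMWW}, whose H-boxes are not normalised.
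\end{remark}

\section{Finite fields and labelled H-boxes}\label{app:variants}

\subsection{Finite fields}

Let $q=p^k$, and in this subsection let $\omega=e^{2\pi i/p}$ and $R=\Z[\omega,1/p]$. In Gao's
calculus~\cite{Gao} the basis of a wire is indexed by $\FF_q$, and the H-box has entries
$\omega^{\tr(x_1\cdots x_n)}/\sqrt q$, where $\tr\colon\FF_q\to\FF_p$ is the trace. There is one
more generator $\Xi(z)$, denoting $\sqrt q\,\ket\xi$ for a fixed $\xi$ with $\FF_q=\FF_p(\xi)$.
We treat adjoints as abbreviations: that of $\Xi$ is its transpose, and that of an H-box is
$r\chi(-x_1\cdots x_n)$.

Take the basic rules, with exponent $p$ in (cy), together with the following. Here $\mu$ is the
minimal polynomial of $\xi$ over $\FF_p$.
\begin{enumerate}[label=(f\arabic*)]
\item $r\,\Xi(z)$ is a function, written $\xi$, and $\mu(\xi)=0$.
\item $x^q=x$.
\item $\chi(x^p)=\chi(x)$.
\item If $\sqrt q\notin\Q(\omega)$, then $s\int_xH(x)=\int_xH(x)$. Otherwise
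$s=\widehat\rho(1)$ for $\rho=\sqrt q$.
\end{enumerate}
In the last case $\rho$ is an algebraic integer in $\Q(\omega)$, so it lies in $R$. We fix any
term for the weight $\widehat\rho$, which is constructed below without using (f4).

\begin{theorem}
These rules are sound and complete for the ZH-calculus over $\FF_q$.
\end{theorem}
\begin{proof}
Soundness follows from Appendix~\ref{app:sound} and $\tr(x^p)=\tr(x)$. The proofs of
Section~\ref{sec:arith} show that the functions form an $\FF_p$-algebra and that
Lemma~\ref{lem:fourier} holds. By (f1) they form an $\FF_q$-algebra. Put $B(c)=[c^2=c]$ and
$e_a(x)=1-(x-a)^{q-1}$ for $a\in\FF_q$. These are the Lagrange idempotents of
$\FF_q[T]/(T^q-T)$, so (f2) gives (C2), now indexed by $\FF_q$. Property (C1) is clear, and (C3)
holds because polynomials act on $\sum_aac_a$ coefficient by coefficient. Then
Lemma~\ref{lem:refine} and Proposition~\ref{prop:semiring} hold with the same proofs.

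Choose $\theta\in\FF_q$ with $\tr\theta=1$, and let $\Omega(c):=\chi(\theta c)$. The elements of
trace zero are those of the form $b^p-b$, so any $a\in\FF_q$ can be written as
$\tr(a)\theta+b^p-b$. For a bit $c$ we have $b^pc=(bc)^p$, and so (f3) gives
\begin{equation}\label{eq:trace}
\chi(ac)=\Omega(c)^{\tr a}\qquad\text{given }B(c).
\end{equation}
Put $G_a=\bsum_{b\in\FF_q}\Omega^{\tr(ab)}$. Using~\eqref{eq:trace}, we obtain~\eqref{eq:G}
exactly as before. Hence $S$ is a ring, $G_0=q$ is invertible, $G_0(1)=s^2$, and $G_1=0$. Since
the trace takes each value $q/p$ times, $G_1=\frac qp\Phi_p(\Omega)$. So $\Phi_p(\Omega)=0$,
which gives the homomorphism $\rho\mapsto\widehat\rho$ from $R$ to $S$.

In Proposition~\ref{prop:nf}, the exponent $F_{\vec a}$ in~\eqref{eq:chiNF} becomes
$\tr F_{\vec a}$ by~\eqref{eq:trace}, and nothing else changes. The generator
$\Xi(z)=r\int_a\chi((z-\xi)a)$ then also equals a normal form. Finally, (f4) identifies normal
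forms with the same matrix, as in the two cases of the proof of Theorem~\ref{thm:general}.
\end{proof}

\subsection{Labelled H-boxes}

Return to the calculus of Theorem~\ref{thm:main} or Theorem~\ref{thm:all}, and let
$R'\subseteq\CC$ be a ring containing $\omega$ and $1/\sqrt d$. For $\rho\in R'$, adjoin a
generator $L_\rho(x)$ denoting the labelled H-state $(1,\rho,\dots,\rho^{d-1})^T$
of~\cite{RWY}. Impose the two equations saying that $L_\rho$ is a weight, the equations
$L_\rho L_\sigma=L_{\rho\sigma}$ and $L_\rho\boxplus L_\sigma=L_{\rho+\sigma}$ given $B(c)$, and
\[
L_\omega(x)=\chi(x),\qquad L_{\sqrt d}(1)=s,\qquad
L_\rho(x)=\prod_{a=0}^{d-1}L_\rho\big(e_a(x)\big)^a .
\]
All of these are sound by direct evaluation.

\begin{proposition}
The resulting calculus is universal and complete for matrices over $R'$.
\end{proposition}
\begin{proof}
In $S$ we have $L_1=L_\omega^d=\one$. So $\rho\mapsto L_\rho$ is a ring homomorphism $R'\to S$,
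and it extends $\rho\mapsto\widehat\rho$ because the two agree on $\omega$. Use it to define
$\NF_M$ for $M$ over $R'$. The proof of Proposition~\ref{prop:nf} is unchanged. The last two
displayed rules put $s$ and each $L_\rho$ in the form $\NF_M$. Hence every diagram $f$ equals
$\NF_{\sem f}$, and every $M$ over $R'$ is represented by $\NF_M$.
\end{proof}

\end{document}
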